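\documentclass[12pt,a4paper]{amsart}
\usepackage{amssymb,amsmath}

\theoremstyle{plain}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{prop}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\theoremstyle{definition}
\newtheorem{defi}[theorem]{Definition}
\newtheorem{rem}[theorem]{Remark}

\newcommand{\ca}{\mathcal A}
\newcommand{\cI}{\mathcal I}
\newcommand{\cR}{\mathcal R}
\newcommand{\cO}{\mathcal O}
\newcommand{\cV}{\mathcal V}
\newcommand{\cF}{\mathcal F}
\newcommand{\B}{{\mathbb B}}
\newcommand{\C}{{\mathbb C}}
\newcommand{\Q}{{\mathbb Q}}
\newcommand{\Z}{{\mathbb Z}}
\newcommand{\V}{{\mathbb V}}
\newcommand{\p}{{\mathbb P}}
\newcommand{\Xb}{{\overline X}}
\newcommand{\ab}{{\rm ab}}
\newcommand{\tp}[1]{{}^t#1}
\newcommand{\End}{\operatorname{End}}
\newcommand{\SU}{\operatorname{SU}}
\newcommand{\Fil}{\operatorname{Fil}}
\newcommand{\pr}{\operatorname{pr}}

\begin{document}

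\title[Chow--K\"unneth projectors over Holzapfel's surface]
{Chow--K\"unneth projectors for the universal family over
Holzapfel's Picard modular surface}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We give a short proof that the compactified universal abelian threefold
over Holzapfel's Picard modular surface has Chow--K\"unneth projectors
$\pi_i$ for $i\neq 4,5,6$. Miller, M\"uller-Stach, Wortmann, Yang and Zuo
obtained this result under the motivic decomposition conjecture. Our proof
needs neither that conjecture nor a description of the degenerate fibres.
We extend the Poincar\'e divisor across the boundary by taking a closure, and
observe that the resulting error terms factor through abelian varieties.
\end{abstract}

\maketitle

\section{Introduction}

This paper concerns the existence of Chow--K\"unneth projectors on a family
of abelian threefolds over a Picard modular surface. We begin with the
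general problem. Let $Y$ be a smooth complex projective variety of dimension
$d$. Chow groups and cohomology have rational coefficients unless others are
indicated. A {\sl partial set of Chow--K\"unneth projectors} is a family of
mutually orthogonal idempotents $\pi_i\in CH^d(Y\times Y)$, indexed by a
subset of $\{0,\ldots,2d\}$, such that $\pi_i$ acts on $H^*(Y)$ as the
K\"unneth projection onto $H^i(Y)$. Murre \cite{murre-conj} conjectured that
there is always a complete set adding up to the diagonal. This is known for
surfaces \cite{murre-surface} and for abelian varieties, see \cite{den-mur}.
Gordon, Hanamura and Murre \cite{ghm} proved it for the universal families
over Hilbert modular varieties.

Miller, M\"uller-Stach, Wortmann, Yang and Zuo \cite{mmwyz} applied the method
of \cite{ghm} to the universal abelian threefold $p:\ca\to X$ over a Picard
modular surface studied by Holzapfel. They assume the motivic decomposition
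conjecture of Corti and Hanamura \cite{corti-hanamura}, which provides relative
projectors on a compactification, compatible with the decomposition theorem.
They then describe the toroidal degenerations, prove vanishing theorems for
intersection cohomology by means of $L^2$--Higgs complexes, and arrive at
projectors $\pi_i$ for $i\ne4,5,6$ \cite[Thm.~1.2]{mmwyz}. The $L^2$--methods
were developed further in \cite{myz}. For later progress on extending relative
projectors across a boundary, see Wildeshaus \cite{wildeshaus} and Bae, Feusi,
Iribar L\'opez and Molcho \cite{bfim}.

We show that no such extension is needed. This shortens the proof and removes
the hypothesis. Let $\Xb$ be the toroidal compactification of $X$.

\begin{theorem}\label{MT}
Let $\overline\ca$ be any smooth projective compactification of $\ca$ such
that $p$ extends to a morphism $\overline p:\overline\ca\to\Xb$. Then the
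fivefold $\overline\ca$ has a partial set of Chow--K\"unneth projectors
$\pi_0,\pi_1,\pi_2,\pi_3,\pi_7,\pi_8,\pi_9,\pi_{10}$.
\end{theorem}

The idea is a count of dimensions. On a fibre of $p$ the projector onto $H^1$
is $\lambda\theta^2$, where $\theta$ is a polarization and $\lambda$ is a
multiple of the Poincar\'e divisor. After taking closures, the error
$\lambda\theta^2\lambda-\lambda$ is a $7$--cycle on a product of two fourfolds.
It is thus a divisor, and factors through abelian varieties. By Kimura's
nilpotence theorem, errors of this kind do not prevent us from lifting
idempotents from cohomology. The correspondence $\lambda\theta^2$ takes care
of the contribution of $H^2(X,R^1p_*\Q)$ to $H^3$, and we shall see that all
other classes of degree at most $3$ come from abelian varieties. Perverse
sheaves, $L^2$--cohomology and the theory of degenerations play no role.

Several ingredients are borrowed. The formula in Lemma~\ref{projector} is
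modelled on Murre's Picard projector \cite{murre-surface} and its
generalizations by Saito \cite{saito} and Vial \cite{vial1}. Kimura's theorem
is used to split off motives of abelian type in \cite{vial2}, and idempotents
are lifted modulo boundary terms in \cite{wildeshaus}. Inverting the Lefschetz
operator with the Poincar\'e divisor is classical
\cite{kleiman,kuennemann}. The quotient in Lemma~\ref{invariant} is an
instance of a construction of Schoen \cite{schoen}. Finally, the Higgs complex
in section~\ref{sec:van} and the comparison with $E\times E$ are taken from
\cite[Sect.~6]{mmwyz}. There we add a residue argument, which replaces both
the $L^2$--conditions and Bogomolov--Sommese vanishing. We prove all these
steps, and take only the definition of the family from \cite{mmwyz}.

The paper is organized as follows. Section~\ref{sec:def} describes the surface
and the family. Section~\ref{sec:mot} gives a criterion for the existence of
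the projectors on a fivefold. Section~\ref{sec:van} contains the vanishing
theorem, and in section~\ref{sec:main} we verify the criterion.

\section{The Picard modular surface}\label{sec:def}

Here we fix the setting, which is that of \cite[Sect.~5]{mmwyz}. The surface
goes back to Hirzebruch \cite{hirzebruch} and its modular description to
Holzapfel \cite{holzapfel1,holzapfel2}.

Let $\omega=e^{2\pi i/3}$ and $E=\C/\Z[\omega]$, and let $Q_0,Q_1,Q_2\in E$ be
the fixed points of $\omega$. On $E\times E$ consider the graphs of
$1,\omega,\omega^2$ and the three curves $E\times Q_j$. These six elliptic
curves meet only at the points $(Q_j,Q_j)$, and four of them pass through each
such point, with distinct tangents. Let $\sigma:\Xb\to E\times E$ be the blowup
of the three points, $Z=\sum Z_j$ the exceptional divisor, and $D=\sum D_k$ the
strict transform of the six curves. The $D_k$ are disjoint, and
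\begin{equation}\label{numbers}
D_k^2<0,\qquad D\cdot Z_j=4,\qquad K_\Xb=Z .
\end{equation}

Holzapfel's surface is $X=\Xb\setminus D$. It is the quotient of the ball
$\B\subset\p(\C^3)$ by a freely acting arithmetic lattice
$\Gamma\subset\SU(2,1)$, and $\Xb$ is its toroidal compactification. As in
\cite[Sect.~5.2]{mmwyz}, the local monodromies around $D$ are unipotent.
Concretely, for each cusp there is a basis $e_1,e_2,e_3$ of $\C^3$ with the
following properties. The points of $\B$ are lines spanned by vectors
\begin{equation}\label{cusp}
s=\tau e_1+we_2+e_3 ,
\end{equation}
the local monodromy fixes $e_1,e_2$ and sends $e_3$ to $e_3+e_1$, and
$z=e^{2\pi i\tau}$ and $w$ are local coordinates on $\Xb$ in which
$D=\{z=0\}$.

The universal family $p:\ca\to X$ is a projective abelian scheme of relative
dimension $3$ with multiplication by $\Z[\omega]$. Up to isogeny, its geometric
generic fibre is the Jacobian of a {\sl Picard curve} $y^3=f(x)$, with $f$ a
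separable quartic and $\omega$ acting as a deck transformation. The eigenspaces
of $\omega$ give $R^1p_*\C=\V_1\oplus\V_2$. Here $\V_2$ is the local system
of the representation $\C^3$ of $\Gamma$, and $\V_1$ is both its dual and its
complex conjugate. Since $\Lambda^2\V_1\cong\V_2$ and
$\Lambda^2\V_2\cong\V_1$, we have
\begin{align}
R^2p_*\C&\cong\C\oplus\End^0(\V_1)\oplus\V_1\oplus\V_2,\label{R2}\\
R^3p_*\C&\cong\Lambda^3\V_1\oplus\Lambda^3\V_2\oplus
\V_1^{\otimes2}\oplus\V_2^{\otimes2},\label{R3}
\end{align}
where $\End^0$ denotes the endomorphisms of trace zero. By Borel's density
theorem $\Gamma$ is Zariski dense in ${\rm SL}_3(\C)$. Hence the monodromy
invariants in \eqref{R2} are the multiples of the polarization, and those in
\eqref{R3} are $\Lambda^3\V_1\oplus\Lambda^3\V_2$.

\section{Chow motives and a criterion for projectors}\label{sec:mot}

In this section $Y$ is an arbitrary smooth complex projective fivefold, with
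Chow motive $h(Y)$. We write composition of correspondences as a product. A
divisor class $\theta$ is identified with the symmetric correspondence
$\Delta_*\theta$, which acts as cup product with $\theta$.

\subsection{Abelian motives}

\begin{defi}
An {\sl abelian motive} is a finite direct sum of Tate twists of Chow motives
of abelian varieties, a point being allowed. A cohomology class on a smooth
projective variety $S$ is {\sl abelian} if it lies in the image of a morphism
$M\to h(S)$ with $M$ abelian. We write $\cI\subset CH^5(Y\times Y)$ for the set
of endomorphisms of $h(Y)$ which factor through an abelian motive.
\end{defi}

The abelian classes form Hodge substructures $H^i_\ab(S)\subset H^i(S)$, and
correspondences of any degree send abelian classes to abelian classes. All of
$H^0(S)$ and $H^1(S)$ is abelian, by the Albanese map. The set $\cI$ is a
two--sided ideal, stable under transposition. We use two standard facts.
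\begin{itemize}
\item[(A)] On complex abelian varieties the K\"unneth projectors are algebraic,
and homological and numerical equivalence agree \cite{lieberman,kleiman}.
Numerical motives form a semisimple abelian category \cite{jannsen}. So for
each morphism $u:M\to M'$ of abelian motives there is a morphism $v:M'\to M$
with $uvu=u$ on cohomology.
\item[(B)] A homologically trivial endomorphism of an abelian motive is
nilpotent \cite[Prop.~7.5, Ex.~9.1]{kimura}.
\end{itemize}

\begin{lemma}\label{divisors}
{\rm (i)} For smooth projective $S,S'$, every correspondence in
$CH^1(S\times S')$ factors through an abelian motive.

{\rm (ii)} For $i\le3$, a class in $H^i(Y)$ which vanishes on a dense Zariski
open subset is abelian.
\end{lemma}

\begin{proof}
(i) We may assume $S,S'$ connected. Up to line bundles coming from the two
factors, a line bundle on $S\times S'$ is the pullback of a Poincar\'e bundle
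under a morphism $S\to{\rm Pic}^0(S')$. The former give correspondences which
factor through a point, and the latter factors through ${\rm Pic}^0(S')$.

(ii) By \cite[Cor.~8.2.8]{hodge3} the class is a sum of Gysin images of classes
in $H^{i-2}(S)$, where $S$ runs through resolutions of prime divisors of $Y$.
These classes are abelian because $i-2\le1$.
\end{proof}

\begin{lemma}\label{projector}
For $i\le3$ there is $q_i\in\cI$ which acts on $H^*(Y)$ as a projection onto
$H^i_\ab(Y)$.
\end{lemma}

\begin{proof}
Let $\eta$ be an ample class. Since $H^i_\ab(Y)$ contains $\eta H^{i-2}(Y)$, it
is the direct sum of this space and a Hodge substructure of the primitive
cohomology. By the Hodge--Riemann relations, the form
$\int_Y\alpha\,\beta\,\eta^{5-i}$ is therefore nondegenerate on $H^i_\ab(Y)$.

Using the K\"unneth projectors in (A), choose $\gamma:M\to h(Y)$, with $M$
abelian, whose image in cohomology is exactly $H^i_\ab(Y)$. By nondegeneracy,
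$u=\tp\gamma\,\eta^{5-i}\gamma:M\to M^\vee(-i)$ has the same kernel as $\gamma$
on cohomology. Take $v$ as in (A). On cohomology $u(vu-1)=0$, hence
$\gamma vu=\gamma$. So $q_i=\gamma\,v\,\tp\gamma\,\eta^{5-i}$ has image in
$H^i_\ab(Y)$ and is the identity on it.
\end{proof}

\subsection{Lifting idempotents}

An element of a $\Q$--algebra is called {\sl integral} if it is a root of a
monic polynomial over $\Q$.

\begin{lemma}\label{lift}
{\rm (i)} Every element of $\cI$ is integral.

{\rm (ii)} Let $\rho:\cR\to\cR'$ be a surjection of $\Q$--algebras, and assume
that every element of $\cR$ is integral. Then mutually orthogonal idempotents
$\varepsilon_1,\ldots,\varepsilon_n\in\cR'$ lift to mutually orthogonal
idempotents of $\cR$.
\end{lemma}

\begin{proof}
(i) Write the element as $\gamma\delta$, where $\delta\gamma$ is an endomorphism
of an abelian motive. By (B), some power $P$ of the characteristic polynomial
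of $\delta\gamma$ on cohomology satisfies $P(\delta\gamma)=0$. Then
$\gamma\delta\,P(\gamma\delta)=\gamma P(\delta\gamma)\delta=0$.

(ii) We may assume that $\varepsilon_n\neq0$ and, by induction, that the other
idempotents have been lifted. Let $e$ be the sum of their lifts. Choose a lift
$r$ of $\varepsilon_n$ and replace it by $(1-e)r(1-e)$. There is a relation
$r^mg(r)=0$ with $m\ge1$, $g\in\Q[t]$ and $g(0)\ne0$. Applying $\rho$ gives
$g(1)=0$. Choose $P\in\Q[t]$ with $P\equiv0\bmod t^m$ and $P\equiv1\bmod g$.
Then $P(r)$ is idempotent. As $P(0)=0$ and $P(1)=1$, it is orthogonal to the
earlier lifts and maps to $\varepsilon_n$.
\end{proof}

\begin{prop}\label{criterion}
Let $\theta\in CH^1(Y)$ and $\lambda=\tp\lambda\in CH^3(Y\times Y)$, and put
$a=\lambda\theta^2\in CH^5(Y\times Y)$. Assume that
\begin{enumerate}
\item[(a)] $a^2-a\in\cI$,
\item[(b)] $H^2(Y)=H^2_\ab(Y)$,
\item[(c)] $(a-1)H^3(Y)\subset H^3_\ab(Y)$.
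\end{enumerate}
Then $Y$ has a partial set of Chow--K\"unneth projectors $\pi_i$,
$i\ne4,5,6$.
\end{prop}

\begin{proof}
Let $\cR\subset CH^5(Y\times Y)$ be the unital subalgebra generated by $\cI$,
$a$ and $b=\tp a=\theta^2\lambda$. It is stable under transposition. The
composite $\lambda\lambda$ lies in $CH^1(Y\times Y)$, so
$ba=\theta^2\lambda\lambda\theta^2\in\cI$ by Lemma~\ref{divisors}(i). Together
with (a) and its transpose, this shows that $\cR/\cI$ is spanned by $1,a,b,ab$.
Thus for each $r\in\cR$ some nonconstant monic polynomial in $r$ lies in $\cI$,
and $r$ is integral by Lemma~\ref{lift}(i).

We apply Lemma~\ref{lift}(ii) to the action of $\cR$ on $H^*(Y)$. It remains to
realize the K\"unneth projectors of degree $i\le3$ by elements of $\cR$, since
their transposes are those of degree $i\ge7$. For $i\le2$ we can take $q_i$,
by (b). Put $q=q_0+q_1+q_2$ and
$$
a'=(1-q)\,\lambda\,(1-\tp q)\,\theta^2\ \in\ a+\cI .
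$$
The factor $1-q$ kills the degrees $\le2$, and $1-\tp q$ kills the degrees
$\ge8$. Hence $a'$ is zero on $H^j(Y)$ for $j\neq3$, and it agrees with $a$ on
$H^3(Y)$. By (c), the element $q_3+(1-q_3)a'$ of $\cR$ acts as the K\"unneth
projector of degree $3$.
\end{proof}

\section{Vanishing of first cohomology}\label{sec:van}

We return to Holzapfel's surface and write $\Omega=\Omega^1_\Xb(\log D)$. The
aim of this section is the following statement on ordinary cohomology.

\begin{theorem}\label{vanishing}
We have $H^1(X,\V_1)=H^1(X,\V_2)=H^1(X,\End^0(\V_1))=0$.
\end{theorem}

The proof uses two lemmas. Let $(\cV_j,\nabla)$ be Deligne's canonical
extension of $\V_j\otimes\cO_X$ to $\Xb$.

\begin{lemma}\label{higgs}
There is an exact sequence of vector bundles $0\to\cF\to\cV_1\to L^{-1}\to0$
such that $\nabla$ induces an isomorphism
$\vartheta:\cF\to L^{-1}\otimes\Omega$. The line bundle $L$ is nef and big,
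with $L\cdot D_k=0$ and $L\cdot Z_j=1$.
\end{lemma}

\begin{proof}
At a cusp, $\cV_2$ has the frame $e_1,\ e_2,\ e_3+\tau e_1$. So $e_1,e_2,s$ is
also a frame, with $s$ as in \eqref{cusp}, and the tautological line bundle of
the ball extends to a subbundle $L\subset\cV_2$ generated by $s$. The formula
$$
\nabla s=e_1\otimes\frac{dz}{2\pi i\,z}+e_2\otimes dw
$$
shows that the usual isomorphism $\Omega^\vee\otimes L\to\cV_2/L$ over $X$
remains an isomorphism along $D$. Dualizing gives the first assertion, with
$\cF=L^\perp$. As $\det\cV_1$ is trivial, we get
$L^3\cong\Lambda^2\Omega\cong\cO(Z+D)$. Adjunction and \eqref{numbers} give the
two intersection numbers. The effective divisor $Z+D$ thus has nonnegative
degree on each of its components, so it is nef, and $L^2=1$.
\end{proof}

\begin{lemma}\label{nosections}
We have $H^0(\Xb,S^2\Omega\otimes L^{-1})=0$.
\end{lemma}

\begin{proof}
First we remove the poles. On the elliptic curve $D_k$ consider the residue
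sequence
$$
0\to\Omega^1_{D_k}\to\Omega|_{D_k}\to\cO_{D_k}\to0 ,
$$
where the residue is evaluation on $\xi=z\,\partial/\partial z$. It does not
split, because its extension class is a nonzero multiple of the first Chern
class of the normal bundle, and $D_k^2\ne0$. A nonzero section of a line bundle
of degree $0$ has no zeros. Hence every section of
$\Omega|_{D_k}\otimes L^{-1}$ has residue zero, for otherwise it would split
the sequence.

View a section $\varphi$ of $S^2\Omega\otimes L^{-1}$ as a symmetric form on
$\Omega^\vee$. By what we just saw, $\varphi(\xi,\xi)=0$ on $D_k$, and
$\varphi(\xi,\cdot)$ is a section of the degree $0$ bundle
$\Omega^1_{D_k}\otimes L^{-1}$. If it were nonzero, $\varphi$ would be
nondegenerate at every point of $D_k$. Its second isotropic line would then be a
complement to $\xi$, and would again split the sequence. So
$\varphi(\xi,\cdot)=0$ on $D$. We have shown
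\begin{equation}\label{nopoles}
\begin{split}
H^0(\Omega\otimes L^{-1})&=H^0(\Omega^1_\Xb\otimes L^{-1}),\\
H^0(S^2\Omega\otimes L^{-1})&\subset
H^0(\Omega^1_\Xb\otimes\Omega\otimes L^{-1}).
\end{split}
\end{equation}

Next we use the exact sequence
$$
0\to\cO_\Xb^{\oplus2}=\sigma^*\Omega^1_{E\times E}\to\Omega^1_\Xb
\to\Omega^1_Z\to0 .
$$
On $Z_j\cong\p^1$ we have $\Omega^1_{Z_j}\otimes L^{-1}=\cO(-3)$, and
$\Omega|_{Z_j}$ is an extension of $\Omega^1_{Z_j}(\log(D\cap Z_j))=\cO(2)$ by
the conormal bundle $\cO(1)$. So for $N=L^{-1}$ and for
$N=\Omega\otimes L^{-1}$ the sheaf $\Omega^1_Z\otimes N$ has no sections, and
$H^0(\Omega^1_\Xb\otimes N)=H^0(N)^{\oplus2}$. With \eqref{nopoles} this gives
\[
H^0(S^2\Omega\otimes L^{-1})\subset H^0(\Omega\otimes L^{-1})^{\oplus2}
=H^0(L^{-1})^{\oplus4}=0 . \qedhere
\]
\end{proof}

\begin{proof}[Proof of Theorem~\ref{vanishing}]
The groups $H^*(X,\V_1)$ are the hypercohomology of the logarithmic de Rham
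complex $\cV_1\otimes\Lambda^\bullet\Omega$ \cite[II.6.10]{deligne}. The
subbundle $\cF$ defines the Hodge filtration on this complex. Its graded pieces
are
\begin{itemize}
\item $L^{-1}$ in degree $0$,
\item $\vartheta:\cF\to L^{-1}\otimes\Omega$ in degrees $0,1$,
\item $\cF\otimes\Omega\to L^{-1}\otimes\Lambda^2\Omega$ in degrees $1,2$,
\item $\cF\otimes\Lambda^2\Omega$ in degree $2$.
\end{itemize}
None of them has hypercohomology in degree $1$. For the first this is
Kawamata--Viehweg vanishing: $H^1(L^{-1})=0$ for a nef and big line bundle on a
surface \cite[\S5]{ev}. The second is acyclic. The third map has kernel
$S^2\Omega\otimes L^{-1}$, so Lemma~\ref{nosections} applies. The fourth sits
in degree $2$. Hence $H^1(X,\V_1)=0$, and $H^1(X,\V_2)=0$ by conjugation.

Finally $H^1(X,\End^0(\V_1))=H^1(\Gamma,\mathfrak{su}(2,1))\otimes\C$. This
group vanishes for every lattice in $\SU(2,1)$ by the rigidity theorem of Weil
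and Garland--Raghunathan \cite[Thm.~1.10]{gr}.
\end{proof}

\section{Proof of the Main Theorem}\label{sec:main}

We now verify the conditions of Proposition~\ref{criterion} for
$Y=\overline\ca$. Paragraph~\ref{relabs} deals with (a), and
paragraph~\ref{lowdegree} with (b) and (c). For $U\to X$ we write
$\ca_U=\ca\times_XU$.

\subsection{Extending the Poincar\'e divisor}\label{relabs}

Choose $\theta\in CH^1(Y)$ whose restriction to $\ca$ is relatively ample and
invariant under $[-1]$. Let $n$ be the degree of $\theta^3$ on a fibre, and let
$m:\ca\times_X\ca\to\ca$ be the addition. Take a $\Q$--divisor on
$\ca\times_X\ca$ in the class
$$
-\tfrac3n\,\big(m^*\theta-\pr_1^*\theta-\pr_2^*\theta\big),
$$
form its closure, and average it with its transpose. The result is a symmetric
$7$--cycle $\lambda$ on $Y\times_\Xb Y$, which defines a class in
$CH^3(Y\times Y)$. We put $a=\lambda\theta^2$.

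Recall that composition is already defined on $CH_*(Y\times_\Xb Y)$, by refined
intersection \cite[\S2]{corti-hanamura}. It is compatible with push--forward to
$Y\times Y$. Over $X$, where $p$ is smooth, it is the usual composition of
relative correspondences, and commutes with restriction to the closed and
generic fibres.

\begin{lemma}\label{almost}
On each fibre $A$ of $p$, the correspondence $a$ induces the K\"unneth
projection onto $H^1(A)$. Moreover $a^2-a\in\cI$.
\end{lemma}

\begin{proof}
Write $\theta|_A=\sum_{j=1}^3\alpha_j\beta_j$ for a basis $\alpha_j,\beta_j$ of
$H^1(A)$. On $A\times A$ the class of $\lambda$ is
$\frac3n\sum_j(\beta_j\otimes\alpha_j-\alpha_j\otimes\beta_j)$. We have
$\int_A\alpha_j\beta_k\theta^2=\frac n3\delta_{jk}$ and
$\int_A\alpha_j\alpha_k\theta^2=\int_A\beta_j\beta_k\theta^2=0$. The first
assertion follows.

Consequently $\epsilon=\lambda\theta^2\lambda-\lambda\in CH_7(Y\times_\Xb Y)$
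is homologically trivial on every $A\times A$. On the generic fibre it is
therefore a numerically trivial divisor class on an abelian variety, and $[-1]$
acts on it by $-1$. But it is also invariant under $[-1]$, as $\theta$ and
$\lambda$ are. So it is zero on the generic fibre.

By the localization sequence, $\epsilon$ is supported on
$\overline p^{-1}(B)\times\overline p^{-1}(B)$ for some curve $B\subset\Xb$.
Let $\iota:S\to Y$ be the disjoint union of resolutions of the components of
the divisor $\overline p^{-1}(B)$. A proper surjection induces a surjection on
rational Chow groups. So, as a correspondence on $Y$,
$$
\epsilon=\iota_*\,\delta\,\iota^*\qquad\text{with}\qquad
\delta\in CH_7(S\times S)=CH^1(S\times S).
$$
Now Lemma~\ref{divisors}(i) gives $a^2-a=\epsilon\,\theta^2\in\cI$.
\end{proof}

\subsection{Cohomology in degrees two and three}\label{lowdegree}

We first treat the constant part of $R^3p_*\Q$.

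\begin{lemma}\label{invariant}
Let $A$ be a fibre of $p$. Every monodromy invariant class in $H^3(A)$ is the
restriction of a class in $H^3_\ab(Y)$.
\end{lemma}

\begin{proof}
Let $C$ be a Picard curve $y^3=f(x)=\prod_{j=1}^4(x-c_j)$ with Jacobian $J$,
and let $V_1,V_2\subset H^1(C,\C)$ be the eigenspaces of the deck group
$\mu_3$. Let $W\subset H^3(J)$ be the subspace with complexification
$\Lambda^3V_1\oplus\Lambda^3V_2$. The group
$$
G=\{\zeta\in\mu_3^3\mid\zeta_1\zeta_2\zeta_3=1\}\rtimes\mathfrak S_3
$$
acts on $C^3$. By the K\"unneth formula, $H^3(C^3,\C)^G$ consists of the
alternating tensors in $V_1^{\otimes3}\oplus V_2^{\otimes3}$. Let
$\Sigma:C^3\to J$ be the sum map, based at the point at infinity. Since $V_1$
and $V_2$ are isotropic for the cup product, $\Sigma^*W=H^3(C^3)^G$. Since
$\Sigma_*\Sigma^*=6$, also $\Sigma_*H^3(C^3)^G=W$.

We claim that $T=C^3/G$ does not depend on $C$. It is the normal triple cover
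of ${\rm Sym}^3\p^1=\p^3$ obtained by adjoining $y_1y_2y_3$. The affine part of
this $\p^3$ is the space of monic cubics $g(x)=\prod_i(x-x_i)$. By Lagrange
interpolation, the affine linear functions $u_j=g(c_j)/f'(c_j)$ identify it
with the hyperplane $\sum u_j=1$ in $\C^4$. Moreover
$$
(y_1y_2y_3)^3=\prod_if(x_i)=\prod_jg(c_j)=c\,u_1u_2u_3u_4,
\qquad c=\prod_jf'(c_j).
$$
Dividing $y_1y_2y_3$ by a cube root of $c$ proves the claim.

Fix one Picard curve $C_0$, with Jacobian $J_0$ and sum map $\Sigma_0$. Let
$\phi_0:C_0^3\to T$ and $\phi:C^3\to T$ be the quotient maps. The push--forward
of $C_0^3\times_TC^3$ to $J_0\times J$ acts as
$\Sigma_*\phi^*\phi_{0*}\Sigma_0^*$, and so it maps $H^3(J_0)$ onto $W$.

This construction works in families. Choose a connected finite \'etale cover
$U'$ of a dense open $U\subset X$ over which $\ca$ is $\Z[\omega]$--isogenous
to the Jacobian of a family of Picard curves, and over which the $c_j$ and
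$\sqrt[3]c$ are defined. We get a cycle on $J_0\times\ca_{U'}$. It sends
$H^3(J_0)$ onto the space of sections over $U'$ of the constant part
$\Lambda^3\V_1\oplus\Lambda^3\V_2$ of \eqref{R3}, with its rational structure.
Pushing the cycle forward to $J_0\times\ca_U$ multiplies these constant sections
by $\deg(U'/U)$. Its closure in $J_0\times Y$ yields the required classes.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{MT}]
Condition (a) of Proposition~\ref{criterion} is Lemma~\ref{almost}. For the
other two we use the Leray filtration $\Fil^\bullet$ of $H^i(\ca)$. Here
$\Fil^1$ is the kernel of restriction to a fibre, and $\Fil^1/\Fil^2$ embeds
into $H^1(X,R^{i-1}p_*\Q)$. The classes of the $D_k$ are linearly independent by
\eqref{numbers}, so $H^1(X)=H^1(\Xb)$ by the Gysin sequence. Thus
Theorem~\ref{vanishing} and \eqref{R2} give
\begin{equation}\label{H1}
H^1(X,R^1p_*\Q)=0,\qquad H^1(X,R^2p_*\Q)=H^1(\Xb)\cdot\theta .
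\end{equation}

{\sl Condition} (b). Let $\alpha\in H^2(Y)$. After subtracting a multiple of
the abelian class $\theta$, we may assume that $\alpha$ vanishes on the fibres.
By \eqref{H1} we then have $\alpha|_\ca\in\Fil^2=p^*H^2(X)$. So
$\alpha|_\ca=p^*e^*\alpha$, where $e:X\to Y$ is the zero section. Now $e$
extends to a morphism on an iterated point blowup of $\Xb$. The second
cohomology of this surface is spanned by $H^2(E\times E)$ and curves lying over
$Z\cup D$. Hence there is $\beta\in H^2(E\times E)$ such that
$\alpha-\overline p^*\sigma^*\beta$ vanishes on $p^{-1}(X\setminus Z)$. By
Lemma~\ref{divisors}(ii), $\alpha$ is abelian.

{\sl Condition} (c). Let $\alpha\in H^3(Y)$. Since $a$ preserves $H^3_\ab(Y)$,
we are free to subtract abelian classes from $\alpha$. By
Lemma~\ref{invariant} we can arrange that $\alpha|_\ca\in\Fil^1$. By
\eqref{H1}, subtracting a class $\theta\cup\overline p^*\beta$ with
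$\beta\in H^1(\Xb)$ then gives $\alpha|_\ca\in\Fil^2$.

Let $U\subset X$ be a dense affine open subset. Then $H^3(U)=0$, so
$\Fil^2H^3(\ca_U)$ is a subquotient of $H^2(U,R^1p_*\Q)$. As $a$ is a relative
correspondence, its action commutes with restriction to $\ca_U$, and there it
is induced by an endomorphism of $Rp_*\Q$. This endomorphism is the identity on
$R^1p_*\Q$ by Lemma~\ref{almost}, so $a$ is the identity on
$\Fil^2H^3(\ca_U)$. Thus $(a-1)\alpha$ vanishes on $\ca_U$, and it is abelian
by Lemma~\ref{divisors}(ii).

The theorem now follows from Proposition~\ref{criterion}.
\end{proof}

\begin{rem}
The idempotent $\Delta-\sum_{i\ne4,5,6}\pi_i$ cuts out
$H^4\oplus H^5\oplus H^6$. As in \cite{mmwyz}, we do not decompose it further.
\end{rem}

\end{document}
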